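\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
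\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sot}{\otimes_{s}}
\newcommand{\Tfin}{T^{\mathrm{fin}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of global existence for the perturbed 2D
Navier--Stokes equations with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer and Rosati showed that the equations
\[
\partial_t u+u\cdot\nabla u=\Delta u-\nabla p+\zeta+\xi\;,\qquad \dv u=0\;,
\]
on the two-dimensional torus, with $\xi$ a space-time white noise, almost surely
have a unique global solution, simultaneously for all perturbations
$\zeta\in\mC^{-2+3\kappa}$ and all initial data in $\mC^{-1+\kappa}$ or $L^2$.
We give an elementary proof of this theorem. It rests on a single application
of the classical energy identity, on a time interval whose length depends
neither on the data nor on the realisation of the noise. It needs no
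paracontrolled ansatz, Anderson Hamiltonian or stopping times, and its only
probabilistic input is the Wick square that is already used to define the
equation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is about the absence of blow-up for the stochastic Navier--Stokes
equations
\begin{equation}\label{e:SNS}
\partial_t u+u\cdot\nabla u=\Delta u-\nabla p+\Pi_\times(\zeta+\xi)\;,\qquad
\dv u=0\;,\qquad u(0,\cdot)=u_0\;,
\end{equation}
on $[0,\infty)\times\TT^2$. Here $\xi$ is an $\RR^2$-valued space-time white
noise, $\zeta$ is an arbitrary forcing of slightly better regularity, and
$\Pi_\times$ removes the spatial mean. Hairer and Rosati \cite{HR24} proved that,
outside of one null set, \eqref{e:SNS} has a unique global solution for every
such $\zeta$ and every $u_0$ in $\mC^{-1+\kappa}$ or in $L^2$. Our purpose is to
prove the same statement by simpler means.

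The local theory goes back to Da Prato and Debussche \cite{DPD02}. They write
$u=X+v$, where $X$ solves the linear equation and just fails to be a function,
and they define $X\otimes X$ as a Wick square. For $\zeta=0$ they also obtain
global solutions from the explicit Gaussian invariant measure, a tool which is
lost for general $\zeta$.

The proof in \cite{HR24} is instead an energy estimate. Since $v$ is not
in $H^1$, a paracontrolled high-frequency part is first removed from it, above a
threshold which follows the $L^2$ norm of the solution and is updated along a
sequence of stopping times. The low frequencies of $X$ are then handled through
the renormalised Anderson Hamiltonian of Allez and Chouk \cite{AC15}. A further
estimate in $H^\ve$ rules out blow-up of the mild solution, and $L^2$ data are
treated by compactness and a separate uniqueness argument. This scheme has since
been carried over to other fluid models, see the survey \cite{DY26}. Hairer and
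Zhao \cite{HZ25} refined it with a second frequency scale and It\^o's formula.
They obtain bounds that are uniform in time when the noise is weak at high
frequencies, a stronger conclusion in a different setting. Work in progress on
bounded domains has been announced in \cite{Che26}; we have not seen its proofs.

We keep two ideas of \cite{HR24}: the frequency threshold should be a power of
the size of the solution, and the frequencies below it should cost only a
logarithm. Three changes make the argument short. Let $X^n$ be the part of $X$
with frequencies up to $2^n$.

First, we split the coefficient $X$ rather than the solution. We write
$v=h+\ell$, where $h$ collects the Duhamel integrals of the rough forcing and of
the whole product of $v$ with $X-X^n$. The remainder $\ell$ solves a heat
equation with forcing in $L^2_tH^{-1}$. The usual energy identity applies to it,
and no commutator appears.

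Second, we estimate the interaction of $\ell$ with $X^n$ by the Cauchy--Schwarz
inequality, which leaves $\int|\ell|^2|X^n|^2$. Now $|X^n|^2$ is a constant of
order $n$ plus the trace of the Wick square, and the latter is bounded in a
negative H\"older space uniformly in $n$. This observation replaces the Anderson
Hamiltonian.

Third, we choose $n$ only once on a given time interval, in terms of a space-time
norm $R$ of the solution on that whole interval. If $2^n$ is a suitable power of
$R$, then $h$ is of order one. On an interval of length $\tau$, Gronwall's lemma
costs a factor $e^{Cn\tau}$, which is at most $R^{1/2}$ if $\tau$ is a small
constant. The outcome is an inequality of the form
\[
R\lesssim R^{1/2}\,(1+\|u_0\|_{L^2})\;,
\]
which bounds $R$. Global existence follows from this and from the classical local
theory.

Each of these steps has relatives in the literature. Splitting a solution into a
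controlled rough part and a part of finite energy is the method of Calder\'on
\cite{Cal90} and of Gallagher and Planchon \cite{GP02}. Defining the rough part
by a Duhamel integral, there of a paraproduct, is done in \cite{MW17,HZ25}. A
Wick square is what allows Hairer and Labb\'e \cite{HL15} to treat the
two-dimensional Anderson model by elementary means. Fixed time steps, with a
cut-off raised to a power at each step, appear in the work of Gubinelli, Koch, Oh
and Tolomeo \cite{GKOT22} on stochastic wave equations. Finally, we pass from the
energy bound to non-explosion through a lower bound on the blow-up rate, as Leray
did \cite{Ler34}.

No result of \cite{HR24} is used below. Paraproducts enter only through the
textbook product estimate and in Section~\ref{sec:HL}, where we match our solution
with the notion of weak solution of \cite{HR24}, whose definition involves them.

\subsection*{Notations}

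We write $\TT^2=\RR^2/\ZZ^2$ and $P_t=e^{t\Delta}$, and $\bP$ is the Leray
projection onto divergence-free, mean-free vector fields. The $L^2$ norm and
scalar product on $\TT^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
Matrices carry the Euclidean norm, and
\[
u\sot v=\tfrac12(u\otimes v+v\otimes u)\;,\qquad
(\dv G)_j=\sum_i\partial_iG_{ij}\;,\qquad(\nabla u)_{ij}=\partial_iu_j\;.
\]
For a time-dependent matrix field $G$ and $t\geq a$ we set
\[
(\mI_aG)_t=-\int_a^tP_{t-s}\bP\dv G_s\ud s\;.
\]
The Littlewood--Paley blocks $\Delta_j$, the H\"older--Besov spaces $\mC^\alpha$
and the standard estimates that we use are recalled in Appendix~\ref{app}.

\subsubsection*{Conventions}

Constants implicit in $\lesssim$ are deterministic and depend only on the
exponents involved. Initial data are always divergence-free and mean-free.
Section numbers of \cite{HR24} refer to the arXiv version.

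\section{Main results}

We work in the setting of \cite{HR24}. The hypotheses get weaker as $\kappa$
decreases, so the upper bound on $\kappa$ is no restriction.

\begin{assumption}\label{ass}
Let $\kappa\in(0,1/4]$.
\begin{enumerate}
\item \textbf{(Noise)} $\xi$ is an $\RR^2$-valued space-time white noise on
$\RR\times\TT^2$, defined on a probability space $\Omega$.
\item \textbf{(Perturbation)} $\zeta$ belongs to the parabolic H\"older--Besov
space $\mC^{-2+3\kappa}_{\mathrm{parab}}(\RR\times\TT^2;\RR^2)$ of
\cite[Definition~3.7]{Hai14}.
\item \textbf{(Initial condition)} $u_0\in L^2$, or $u_0\in\mC^{-\sigma}$ for some
$\sigma\in(0,1)$.
\end{enumerate}
\end{assumption}

As in \cite{HR24}, the perturbation enters only through the classical parabolic
Schauder estimate, by which
\begin{equation}\label{e:Z}
Z_t=\int_0^tP_{t-s}\bP\zeta\ud s\quad\text{belongs to}\quad
C([0,\infty);\mC^{2\kappa})\;.
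\end{equation}
Any $\zeta$ satisfying \eqref{e:Z} is allowed, for instance
$\zeta\in C([0,\infty);\mC^{-2+3\kappa})$.

Let $X$ solve $\partial_tX=\Delta X+\bP\xi$ with $X_0=0$, and put
\[
X^n=\sum_{j<n}\Delta_jX\;,\qquad
\XX^n=X^n\otimes X^n-\EE[X^n\otimes X^n]\;,\qquad\XX=\lim_{n\to\infty}\XX^n\;.
\]
The limit exists by Lemma~\ref{lem:stoch}. The expectation is constant in space,
so $\dv\XX$ is the limit of $\dv(X^n\otimes X^n)$. Following \cite{DPD02}, a
solution of \eqref{e:SNS} is by definition $u=X+v$, where
\[
\partial_tv=\Delta v-\bP\dv(v\otimes v+2v\sot X+\XX)+\bP\zeta\;,\qquad v_0=u_0\;.
\]
With $Y=Z+\mI_0\XX$, the mild form of this equation is
\begin{equation}\label{e:mild}
v_t=Y_t+P_tu_0+\mI_0(v\otimes v+2v\sot X)_t\;.
\end{equation}
We solve it in two spaces. For $I=[a,b]$ let
\[
\mV_I=L^4(I;L^4\cap H^\kappa)\;,
\]
and let $\mM^\sigma_I$ be the space of continuous vector fields on
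$(a,b]\times\TT^2$ with finite norm
\[
\|v\|_{\mM^\sigma_I}=\sup_{a<t\leq b}\Big\{(t-a)^{\sigma/2}\|v_t\|_{L^\infty}
+(t-a)^{\sigma/2+\kappa}\|v_t\|_{\mC^{2\kappa}}\Big\}\;.
\]

\begin{theorem}[Global mild solutions]\label{thm:mild}
There is a null set $\mN\subseteq\Omega$ such that the following holds for all
$\omega\notin\mN$, all $\kappa$ and $\zeta$ as in Assumption~\ref{ass}, all
$\sigma\in(0,1)$ and all $u_0\in\mC^{-\sigma}$. For every $T>0$, equation
\eqref{e:mild} has exactly one solution in $\mM^\sigma_{[0,T]}$.
\end{theorem}

\begin{remark}
In \cite{HR24} this is phrased as $\Tfin=\infty$ for the maximal mild solution,
which is constructed in a norm $\sup_tt^\gamma\|v_t\|_{\mC^\beta}$ with
$0<\beta\leq2\kappa$ and $(\sigma+\beta)/2\leq\gamma<1/2$. By interpolation, our
solution has finite norm of this kind on every $[0,T]$. Conversely, any solution
with such a finite norm lies in $\mM^{2\gamma}$ once $\kappa$ is lowered to
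$\beta/2$, so it coincides with ours. The two statements thus agree.
\end{remark}

\begin{theorem}[Global solutions for $L^2$ data]\label{thm:L2}
For the same null set $\mN$, all $\omega\notin\mN$, all $\kappa$ and $\zeta$ as in
Assumption~\ref{ass} and all $u_0\in L^2$, the following hold.
\begin{enumerate}
\item For every $T>0$, equation \eqref{e:mild} has exactly one solution $v$ in
$\mV_{[0,T]}$. It belongs to $C([0,T];L^2)$ and
\begin{equation}\label{e:growth}
\|v_t\|\leq\big(K(1+\|u_0\|)\big)^{2^{\lceil t/\tau\rceil}}\;,\qquad0<t\leq T\;,
\end{equation}
where $\tau>0$ depends only on $\kappa$, and $K$ does not depend on $u_0$.
\item This $v$ is the unique global high-low weak solution in the sense of
\cite{HR24}, see Definition~\ref{def:HL}.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:mild} and the first part of Theorem~\ref{thm:L2} are proved in
Section~\ref{sec:global}, and the second part in Section~\ref{sec:HL}. The heart
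of the matter is Proposition~\ref{prop:main}.

\section{Preliminary steps}

\subsection{The stochastic terms}

All that we need to know about the noise is contained in the next lemma. It is
classical, and we include a proof in Section~\ref{sec:wick}.

\begin{lemma}\label{lem:stoch}
There is a universal constant $c\geq1$ such that $\EE|X^n_t(x)|^2\leq cn$ for all
$n\geq1$, $t\geq0$ and $x\in\TT^2$. Outside of a null set $\mN$, the sequences
$X^n$ and $\XX^n$ converge in $C([0,T];\mC^{-\delta})$ for all $T,\delta>0$.
\end{lemma}

From now on $\omega\notin\mN$ is fixed and the arguments are deterministic. By
\eqref{e:Z} and \eqref{e:heat} we have $Y\in C([0,\infty);\mC^{2\kappa})$. We set
$\ve=\kappa/10$ and
\[
\bN_T=\sup_{t\leq T}\Big\{\|X_t\|_{\mC^{-\ve}}+\|Y_t\|_{\mC^{2\kappa}}
+\sup_{n}\|\XX^n_t\|_{\mC^{-\ve}}\Big\}<\infty\;.
\]
The letter $K\geq1$ denotes a constant which may change from line to line. It
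depends only on $\kappa$, on $\sigma$ and on an upper bound for $\bN_T$, where
$[0,T]$ contains the time intervals under consideration.

\subsection{Local well-posedness}

To be able to restart the equation, we consider on $I=[a,b]$ the problem
\begin{equation}\label{e:restart}
v=Y+w\;,\qquad w_t=P_{t-a}f+\mI_a(v\otimes v+2v\sot X)_t\;.
\end{equation}
For $a=0$ and $f=u_0$ this is \eqref{e:mild}. If $v$ lies in $\mV_I$ or
$\mM^\sigma_I$, then $v\otimes v+2v\sot X\in L^1(I;H^{-1})$ by \eqref{e:prod}.
Hence $w$ is continuous with values in distributions, and $w_a=f$. By the
semigroup property, a solution restricted to $[a',b']\subseteq I$ is a solution
with datum $w_{a'}$, and solutions with matching data can be concatenated.

Let $\mE_I=C(I;L^2)\cap\mV_I$, with the sum of the two norms. We recall the energy
identity for the heat equation, which can be checked one Fourier mode at a time.
If $f\in L^2$ and $G\in L^2(I;L^2)$, then $\ell=P_{\cdot-a}f+\mI_aG$ belongs to
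$C(I;L^2)\cap L^2(I;H^1)$, the function $\|\ell\|^2$ is absolutely continuous, and
\begin{equation}\label{e:energy}
\tfrac12\partial_t\|\ell\|^2+\|\nabla\ell\|^2=\langle\nabla\ell,G\rangle\;.
\end{equation}
Moreover, by Ladyzhenskaya's inequality \eqref{e:lady},
\begin{equation}\label{e:Eemb}
\|\ell\|_{\mE_I}^2\lesssim\sup_{t\in I}\|\ell_t\|^2+\int_I\|\nabla\ell_t\|^2\ud t\;.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $I=[a,b]$ have length $|I|\leq1$. For $A\in C(I;\mC^{-\kappa/2})$ write
$\|A\|_*=\sup_{t\in I}\|A_t\|_{\mC^{-\kappa/2}}$. Then, omitting $I$ from the
notation for the spaces,
\begin{align*}
\|P_{\cdot-a}f\|_{\mE}&\lesssim\|f\|\;,&
\|P_{\cdot-a}f\|_{\mM^\sigma}&\lesssim\|f\|_{\mC^{-\sigma}}\;,\\
\|\mI_a(v\otimes\bar v)\|_{\mE}&\lesssim\|v\|_{\mV}\|\bar v\|_{\mV}\;,&
\|\mI_a(v\otimes\bar v)\|_{\mM^\sigma}&\lesssim
|I|^{\frac{1-\sigma}2}\|v\|_{\mM^\sigma}\|\bar v\|_{\mM^\sigma}\;,\\
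\|\mI_a(v\sot A)\|_{\mE}&\lesssim|I|^{\frac18}\|A\|_*\|v\|_{\mV}\;,&
\|\mI_a(v\sot A)\|_{\mM^\sigma}&\lesssim|I|^{\frac18}\|A\|_*\|v\|_{\mM^\sigma}\;.
\end{align*}
\end{lemma}

\begin{proof}
We may take $a=0$. The first two bounds on the left follow from \eqref{e:energy}
and \eqref{e:Eemb}, because $\mV\subseteq L^4(I;L^4)$. For the third one,
$G=v\sot A$ satisfies $\|G\|_{L^4(I;H^{-1/4})}\lesssim\|A\|_*\|v\|_{\mV}$ by
\eqref{e:prod}. By \eqref{e:heat}, the operator $P_r\bP\dv$ has norm
$\lesssim r^{-7/8}$ from $H^{-1/4}$ to $H^{1/2}\subseteq L^4\cap H^\kappa$, and
norm $\lesssim r^{-5/8}$ from $H^{-1/4}$ to $L^2$. We conclude by Young's and
H\"older's inequalities in time, since $\|r^{-7/8}\|_{L^1(I)}$ and
$\|r^{-5/8}\|_{L^{4/3}(I)}$ are both of order $|I|^{1/8}$. Continuity in $L^2$
follows by approximating $G$ with smooth fields.

The first bound on the right is \eqref{e:heat}. For the other two, suppose that
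$\|G_s\|_{\mC^{-\alpha}}\leq s^{-\gamma}$ with $0\leq\alpha\leq\kappa/2$ and
$\gamma<1$. Since $\frac{1+\alpha}2+\kappa<1$, \eqref{e:heat} gives
\[
\|(\mI_0G)_t\|_{L^\infty}+t^\kappa\|(\mI_0G)_t\|_{\mC^{2\kappa}}
\lesssim t^\kappa\int_0^t(t-s)^{-\frac{1+\alpha}2-\kappa}s^{-\gamma}\ud s
\lesssim t^{\frac{1-\alpha}2-\gamma}\;.
\]
For $G=v\otimes\bar v$ take $(\alpha,\gamma)=(0,\sigma)$. For $G=v\sot A$ take
$(\alpha,\gamma)=(\frac\kappa2,\frac\sigma2+\kappa)$, as \eqref{e:prod} allows,
and note that $\frac12-\frac{5\kappa}4\geq\frac18$. The resulting fields are
continuous for $t>0$, being continuous as distributions and locally bounded in
$\mC^{2\kappa}$.
\end{proof}

\begin{proposition}\label{prop:local}
On any interval $I$, problem \eqref{e:restart} has at most one solution in
$\mV_I$ and at most one in $\mM^\sigma_I$. Moreover, for every $a\geq0$:
\begin{enumerate}
\item If $f\in L^2$, there is a solution in $\mV_{[a,b]}$ for some $b>a$.
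\item If $f\in\mC^{-\sigma}$, there is a solution in $\mM^\sigma_{[a,b]}$ with
$b-a=K^{-1}(1+\|f\|_{\mC^{-\sigma}})^{-2/(1-\sigma)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In either space the equation reads $v=g+Lv+B(v,v)$, with $g=Y+P_{\cdot-a}f$,
$Lv=2\mI_a(v\sot X)$ and $B(v,\bar v)=\mI_a(v\otimes\bar v)$. In this proof
$|\cdot|$ also denotes the norm of that space and the associated operator norms.
The right-hand side is a contraction of the ball of radius $2|g|$ as soon as
$|L|\leq\frac14$ and $|B|\,|g|\leq\frac1{16}$. By Lemma~\ref{lem:lin} we have
$|L|\leq K|I|^{1/8}$. In $\mV_I$ we have $|B|\lesssim1$, and $|g|\to0$ as
$b\downarrow a$. In $\mM^\sigma_I$ we have $|B|\lesssim|I|^{(1-\sigma)/2}$ and
$|g|\leq K(1+\|f\|_{\mC^{-\sigma}})$. This proves both existence statements.

Let $v,\bar v$ be two solutions and let $a'$ be the largest time up to which
$w=\bar w$. If $a'<b$, then on $[a',a'+\delta]$ they have the same datum, so
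\[
|v-\bar v|\leq\big(|L|+|B|\,(|v|+|\bar v|)\big)\,|v-\bar v|\;.
\]
In either space the bracket tends to zero with $\delta$. Hence $v=\bar v$ beyond
$a'$, a contradiction.
\end{proof}

\section{A one-step energy estimate}

We first show that, in an energy estimate, multiplication by $X^n$ costs only a
factor $\sqrt n$.

\begin{lemma}\label{lem:wick}
For all $n\geq1$ and all mean-free vector fields $\varphi\in H^1$,
\[
\|\varphi\otimes X^n_t\|^2\leq cn\|\varphi\|^2+K\|\varphi\|\|\nabla\varphi\|\;.
\]
\end{lemma}

\begin{proof}
Pointwise, $|X^n_t|^2=\EE|X^n_t|^2+\tr\XX^n_t\leq cn+\tr\XX^n_t$. Multiply by
$|\varphi|^2$ and integrate. By \eqref{e:prod} and \eqref{e:lady},
\[
\langle\varphi,\varphi\tr\XX^n_t\rangle
\lesssim\|\varphi\|_{H^\kappa}\|\varphi\tr\XX^n_t\|_{H^{-\kappa}}
\leq K\|\varphi\|_{H^\kappa}^2\leq K\|\varphi\|\|\nabla\varphi\|\;.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
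Let $\tau=\ve/(4c)$. If $I=[a,b]$ has length at most $\tau$ and $v\in\mV_I$ solves
\eqref{e:restart} with $f\in L^2$, then
\[
\|v\|_{\mE_I}\leq K(1+\|f\|)^2\;.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: The frequency threshold.} The number $R=2+\|v\|_{\mE_I}$ is finite
by Lemma~\ref{lem:lin}. Let $n$ be the smallest integer with $2^{4\ve n}\geq R$.
Then $2^{4\ve n}\leq2R\leq R^2$, so $1\leq n\leq\ve^{-1}\log R$. By
\eqref{e:cut}, since $\kappa/2=5\ve$, and by the choice of $\tau$, we have on $I$
\begin{equation}\label{e:choice}
\|X-X^n\|_{\mC^{-\kappa/2}}\leq KR^{-1}\;,\qquad
\|X^n\|_{L^\infty}\leq KR^{1/4}\;,\qquad e^{2cn\tau}\leq R^{1/2}\;.
\end{equation}

\textit{Step 2: The splitting.} Write $v=h+\ell$ with
\[
h=Y+2\,\mI_a\big(v\sot(X-X^n)\big)\;,\qquad
\ell=P_{\cdot-a}f+\mI_a\big(v\otimes v+2v\sot X^n\big)\;.
\]
Lemma~\ref{lem:lin} and the first bound in \eqref{e:choice} give
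$\|h\|_{\mE_I}\leq K$. In particular, the function $m_t=1+\|h_t\|_{L^4}^2$
satisfies $\int_Im_t^2\ud t\leq K$.

\textit{Step 3: The energy of $\ell$.} The field $v\otimes v+2v\sot X^n$ lies in
$L^2(I;L^2)$, so \eqref{e:energy} applies to $\ell$. We decompose this field as
\[
(v+X^n)\otimes\ell+G\;,\qquad
G=\ell\otimes X^n+\ell\otimes h+h\otimes h+2h\sot X^n\;.
\]
For almost every time, $v+X^n$ is a divergence-free field in $L^4$ and
$\ell\in H^1$, so that
\[
\langle\nabla\ell,(v+X^n)\otimes\ell\rangle
=\tfrac12\int(v+X^n)\cdot\nabla|\ell|^2=0\;.
\]
Therefore $\partial_t\|\ell\|^2+\|\nabla\ell\|^2\leq\|G\|^2$. We bound the first
term of $G$ by Lemma~\ref{lem:wick}, and the others by H\"older's inequality,
\eqref{e:lady} and the second bound in \eqref{e:choice}:
\begin{align*}
\|G\|^2&\leq2\|\ell\otimes X^n\|^2
+K\big(\|\ell\|_{L^4}^2\|h\|_{L^4}^2+\|h\|_{L^4}^4+\|h\|^2\|X^n\|_{L^\infty}^2\big)\\
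&\leq2cn\|\ell\|^2+Km\|\ell\|\|\nabla\ell\|+KR^{1/2}m^2\;.
\end{align*}
By Young's inequality,
\[
\partial_t\|\ell\|^2+\tfrac12\|\nabla\ell\|^2
\leq(2cn+Km^2)\|\ell\|^2+KR^{1/2}m^2\;.
\]

\textit{Step 4: Conclusion.} Gronwall's lemma, \eqref{e:Eemb} and the third bound
in \eqref{e:choice} yield
\[
\|\ell\|_{\mE_I}^2\leq Ke^{2cn\tau}\big(\|f\|^2+R^{1/2}\big)\leq KR\,(1+\|f\|)^2\;.
\]
Hence $R\leq2+\|h\|_{\mE_I}+\|\ell\|_{\mE_I}\leq KR^{1/2}(1+\|f\|)$. Divide by
$R^{1/2}$ and square.
\end{proof}

\section{Global solutions}\label{sec:global}

In both proofs below, uniqueness is part of Proposition~\ref{prop:local}. We let
$\Tfin>0$ be the supremum of all $T$ such that \eqref{e:mild} has a solution on
$[0,T]$ in the space considered. These solutions are restrictions of a single
$v=Y+w$, defined up to time $\Tfin$. We suppose that $\Tfin<\infty$, we let $K$
depend on $\bN_{\Tfin+1}$, and we fix $a\in(0,\Tfin)$ with $\Tfin-a\leq\tau$.

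In both cases $w_a\in L^2$ and $v\in\mV_{[a,b]}$ for all $b<\Tfin$. For solutions
in $\mV$ this follows from Lemma~\ref{lem:lin}. For solutions in $\mM^\sigma$ it
holds because $v$ is bounded in $\mC^{2\kappa}$ on $[a,b]$. The bound of
Proposition~\ref{prop:main} does not depend on $b$, so
\begin{equation}\label{e:upto}
v\in\mV_{[a,\Tfin]}\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mild}]
Let $t\in[a,\Tfin)$. Since $L^4\subseteq\mC^{-1/2}$, Proposition~\ref{prop:local}
with exponent $1/2$ gives a solution in $\mM^{1/2}$ that starts from $w_t$ at time
$t$ and lives for a time $K^{-1}(1+\|w_t\|_{L^4})^{-4}$. By uniqueness in
$\mM^{1/2}$ it agrees with $v$ where both are defined. It is bounded in
$\mC^{2\kappa}$ away from time $t$, so it would extend $v$ in $\mM^\sigma$ if it
lived beyond $\Tfin$. Consequently
\[
(1+\|w_t\|_{L^4})^4\geq\frac1{K(\Tfin-t)}\;,\qquad a\leq t<\Tfin\;.
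\]
The right-hand side is not integrable in $t$, which contradicts \eqref{e:upto}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}, first part]
By \eqref{e:upto} and Lemma~\ref{lem:lin}, $v$ is a solution on the closed interval
$[a,\Tfin]$, and $w_{\Tfin}\in L^2$. Proposition~\ref{prop:local} extends it beyond
$\Tfin$, a contradiction. So the solution is global, and it is continuous in $L^2$
by Lemma~\ref{lem:lin}.

Now fix $T$. By Proposition~\ref{prop:main} there is one constant $K$ such that
\[
1+\|w_t\|+\|v_t\|\leq K(1+\|w_{k\tau}\|)^2\;,\qquad
k\tau\leq t\leq\min\{(k+1)\tau,T\}\;.
\]
Thus $K(1+\|w_{k\tau}\|)$ is at most squared when $k$ increases by one, and
\eqref{e:growth} follows.
\end{proof}

\section{High-low weak solutions}\label{sec:HL}

For $L^2$ data, \cite{HR24} uses a different notion of solution. We show here that
it describes the same object. No further nonlinear estimate is needed.

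Let $\tilde Y\in C([0,\infty);\mC^{2\kappa})$ solve the linear equation
\begin{equation}\label{e:Ytilde}
\tilde Y=Y+2\,\mI_0(\tilde Y\sot X)\;.
\end{equation}
It exists and is unique because, by \eqref{e:heat} and \eqref{e:prod}, the map
$y\mapsto2\mI_a(y\sot X)$ has norm at most $K|I|^{1/8}$ on $C(I;\mC^{2\kappa})$ for
$|I|\leq1$. Let $Q_t=2\int_0^tP_{t-s}X_s\ud s$, which belongs to
$C([0,\infty);\mC^{2-\delta})$ for all $\delta>0$. Let $\mH_\lambda$ be a smooth
Fourier multiplier equal to $0$ for $|k|\leq\lambda/2$ and to $1$ for
$|k|\geq\lambda$. The paraproduct $\prec$ of two vector fields is formed with
$\sot$.

\begin{definition}[{\cite[Section~6]{HR24}}]\label{def:HL}
A divergence-free $v\in C([0,\infty);\mathcal S'(\TT^2;\RR^2))$ is a global
high-low weak solution with datum $u_0\in L^2$ if $z=v-\tilde Y$ has the following
two properties.
\begin{enumerate}
\item For every $T>0$ and all sufficiently large $\lambda$, the fields
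$z^\mH=-\bP\dv(z\prec\mH_\lambda Q)$ and $z^\mL=z-z^\mH$ satisfy on $[0,T]$, for
all $\delta>0$,
\[
z^\mL\in L^2_tH^1\cap L^\infty_tL^2\;,\qquad
z^\mH\in L^2_tB^{1-\delta}_{4,\infty}\cap L^\infty_tL^2\;.
\]
\item When tested against smooth divergence-free fields, $z$ solves
\begin{equation}\label{e:z}
\partial_tz=\Delta z-\bP\dv(v\otimes v+2z\sot X)\;,\qquad z_0=u_0\;.
\end{equation}
\end{enumerate}
\end{definition}

The corresponding equations in \cite{HR24} carry the opposite sign in front of the
nonlinearity, which amounts to changing the signs of $u$, $\xi$ and $\zeta$. We
have included the projection $\bP$ in $z^\mH$, as in \cite[Section~4]{HR24}, where
this decomposition is introduced.

\begin{proof}[Proof of Theorem~\ref{thm:L2}, second part]
We work on $[0,T]$ and write $q=\mH_\lambda Q$. If $v\in\mV_{[0,T]}$, then
$v\otimes v+2z\sot X\in L^2_tH^{-1/4}$. Testing against Fourier modes shows that
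\eqref{e:z} is then equivalent to its mild form, and by \eqref{e:Ytilde} this mild
form is equivalent to \eqref{e:mild}.

\textit{Uniqueness.} Let $v$ be a high-low weak solution. Then
$z\in L^\infty_tL^2$, so $z^\mH\in L^\infty_tH^{1/2}$ by \eqref{e:para1}. Also
$z^\mL\in L^4_tH^{1/2}$ by interpolation. Hence $v$ belongs to $\mV_{[0,T]}$ and
solves \eqref{e:mild}, so it is the solution from the first part.

\textit{Existence.} Let $v$ be the solution from the first part and let
$\lambda\geq1$. Then $z\in\mE_{[0,T]}$ solves \eqref{e:z}. The conditions on
$z^\mH$ follow from \eqref{e:para1} with $p=4$ and $p=2$. Since
$(\partial_t-\Delta)q=2\mH_\lambda X$, Leibniz's rule, applied to each pair of
Littlewood--Paley blocks, gives $(\partial_t-\Delta)z^\mL=-\bP\dv F$ with
\[
F=v\otimes v+2(z\sot X-z\prec X)+2z\prec(1-\mH_\lambda)X
-\big((\partial_t-\Delta)z\big)\prec q+2\sum_i\partial_iz\prec\partial_iq\;.
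\]
All five terms belong to $L^2_tL^2$. For the first this is clear. For the second
use \eqref{e:para3} with $z\in L^4_tH^\kappa$, and for the third use
\eqref{e:para1}. For the last two use \eqref{e:para2}, with
$(\partial_t-\Delta)z\in L^2_tH^{-5/4}$, $\partial_iz\in L^4_tH^{\kappa-1}$ and
$q\in L^\infty_t\mC^{2-\kappa/2}$. Finally, $z^\mL$ is continuous in $L^2$, and
$z^\mL_0=u_0$ because $Q_0=0$. Thus $z^\mL=P_\cdot u_0+\mI_0F$, which lies in
$L^2_tH^1\cap L^\infty_tL^2$ by \eqref{e:energy}.
\end{proof}

\section{The Wick square}\label{sec:wick}

It remains to carry out the standard Gaussian computation behind
Lemma~\ref{lem:stoch}. Arguments of this type can be found in \cite{DPD02,MWX17}.

\begin{proof}[Proof of Lemma~\ref{lem:stoch}]
The Fourier coefficients $\hat X(k)$, $k\neq0$, are Ornstein--Uhlenbeck processes
with rate $4\pi^2|k|^2$, started from zero. They are uncorrelated for different $k$
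and satisfy
\begin{equation}\label{e:OU}
\EE|\hat X_t(k)|^2\leq|k|^{-2}\;,\qquad
\EE|\hat X_t(k)-\hat X_s(k)|^2\lesssim\min\{|k|^{-2},|t-s|\}\;.
\end{equation}
Hence $\EE|X^n_t(x)|^2\leq\sum_{0<|k|\leq2^{n+1}}|k|^{-2}\leq cn$ for $n\geq1$.

Fix $\theta\in(0,1/4)$. If $A$ is a finite linear combination of components of the
fields $X^n_t$, set $[A]=\sup_{k\neq0}|k|^{2-2\theta}\,\EE|\hat A(k)|^2$. Then
$\EE|\Delta_jA(x)|^2\lesssim2^{2\theta j}[A]$. For two such fields, Wick's formula
and the Cauchy--Schwarz inequality give
\[
\EE\big|\Delta_j(AB-\EE AB)(x)\big|^2
\lesssim[A][B]\sum_{\substack{k,k'\neq0\\|k+k'|\lesssim2^j}}
|k|^{2\theta-2}|k'|^{2\theta-2}\lesssim2^{4\theta j}[A][B]\;,
\]
because the sum over $k+k'=l$ is $\lesssim(1+|l|)^{4\theta-2}$.

Let $D^n=X^{n+1}-X^n$, whose frequencies are of order $2^n$. By \eqref{e:OU} we
have, for each component,
\[
[X^n_t]\lesssim1\;,\quad[X^n_t-X^n_s]\lesssim|t-s|^{\frac\theta2}\;,\quad
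[D^n_t]\lesssim2^{-\theta n}\;,\quad
[D^n_t-D^n_s]\lesssim2^{-\theta n}|t-s|^{\frac\theta2}\;.
\]
The difference $\XX^{n+1}-\XX^n$ is the centred version of
$D^n\otimes X^{n+1}+X^n\otimes D^n$. Its increment between $s$ and $t$ is therefore
a sum of four centred products, each containing one factor $D^n$ and one time
increment. So both $U^n=D^n$ and $U^n=\XX^{n+1}-\XX^n$ satisfy
\[
\EE|\Delta_j(U^n_t-U^n_s)(x)|^2\lesssim2^{4\theta j}2^{-\theta n}|t-s|^{\frac\theta2}\;.
\]
All moments are equivalent on the first two Wiener chaoses. For $p>4/\theta$ the
embedding $B^{-3\theta}_{p,p}\subseteq\mC^{-4\theta}$ thus gives
\[
\EE\|U^n_t-U^n_s\|_{\mC^{-4\theta}}^p\lesssim2^{-\theta np/2}|t-s|^{\theta p/4}\;.
\]
Since $\theta p/4>1$ and $U^n_0=0$, Kolmogorov's criterion shows that
$\EE\sup_{t\leq T}\|U^n_t\|_{\mC^{-4\theta}}\leq C(T,\theta)2^{-\theta n/2}$. This
is summable in $n$, so $X^n$ and $\XX^n$ converge almost surely in
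$C([0,T];\mC^{-4\theta})$. We take for $\mN$ the union of the exceptional sets over
integer $T$ and rational $\theta$.
\end{proof}

\appendix

\section{Function spaces and standard estimates}\label{app}

The facts below are the periodic versions of results in \cite[Chapter~2]{BCD11}.
Let $(\Delta_j)_{j\geq-1}$ be the Littlewood--Paley blocks defined there. The symbol
of $\sum_{j<n}\Delta_j$ takes values in $[0,1]$ and vanishes for $|k|>2^{n+1}$. The
Besov norm $\|f\|_{B^\alpha_{p,q}}$ is the $\ell^q$ norm of the sequence
$2^{\alpha j}\|\Delta_jf\|_{L^p}$, and we write
$\mC^\alpha=B^\alpha_{\infty,\infty}$ and $H^\alpha=B^\alpha_{2,2}$. We use the
embeddings
\[
B^\alpha_{p,q}\subseteq\mC^{\alpha-2/p}\;,\quad L^p\subseteq\mC^{-2/p}\;,\quad
\mC^\alpha\subseteq B^\alpha_{2,\infty}\subseteq H^\beta\ \ (\beta<\alpha)\;,\quad
\mC^{2\kappa}\subseteq L^\infty\;,\quad H^{1/2}\subseteq L^4\;.
\]
By the last one and interpolation, mean-free functions satisfy
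\begin{equation}\label{e:lady}
\|f\|_{L^4}^2+\|f\|_{H^\kappa}^2\lesssim\|f\|_{H^{1/2}}^2\lesssim\|f\|\|\nabla f\|\;.
\end{equation}
For $0<\ve<\alpha$ and $f^n=\sum_{j<n}\Delta_jf$, the definition of the norms gives
\begin{equation}\label{e:cut}
\|f-f^n\|_{\mC^{-\alpha}}\lesssim2^{-(\alpha-\ve)n}\|f\|_{\mC^{-\ve}}\;,\qquad
\|f^n\|_{L^\infty}\lesssim2^{\ve n}\|f\|_{\mC^{-\ve}}\;.
\end{equation}
The operator $\bP\dv$ maps $B^\alpha_{p,q}$ boundedly into the mean-free elements of
$B^{\alpha-1}_{p,q}$. For mean-free $f$, $t>0$, $\beta\geq\alpha$ and $\gamma>0$,
\begin{equation}\label{e:heat}
\|P_tf\|_{B^\beta_{p,q}}\lesssim t^{-\frac{\beta-\alpha}2}\|f\|_{B^\alpha_{p,q}}\;,
\qquad\|P_tf\|_{L^\infty}\lesssim t^{-\frac\gamma2}\|f\|_{\mC^{-\gamma}}\;.
\end{equation}

\subsection{Products}

Bony's paraproduct $f\prec g=\sum_{i\leq j-2}\Delta_if\,\Delta_jg$ satisfies, by
\cite[Theorems~2.82 and~2.85]{BCD11},
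\begin{align}
\|f\prec g\|_{B^\beta_{p,\infty}}&\lesssim\|f\|_{L^p}\|g\|_{\mC^\beta}\;,
\label{e:para1}\\
\|f\prec g\|_{B^{\alpha+\beta}_{p,q}}&\lesssim\|f\|_{B^\alpha_{p,q}}\|g\|_{\mC^\beta}
&&\text{if }\alpha<0\;,\label{e:para2}\\
\|fg-f\prec g\|_{B^{\alpha+\beta}_{p,q}}&\lesssim\|f\|_{B^\alpha_{p,q}}\|g\|_{\mC^\beta}
&&\text{if }\beta<0<\alpha+\beta\;.\label{e:para3}
\end{align}
Adding \eqref{e:para1} and \eqref{e:para3} gives the only two product estimates
needed outside of Section~\ref{sec:HL}:
\begin{equation}\label{e:prod}
\|fg\|_{H^{-\kappa}}\lesssim\|f\|_{H^\kappa}\|g\|_{\mC^{-\kappa/2}}\;,\qquad
\|fg\|_{\mC^{-\kappa/2}}\lesssim\|f\|_{\mC^{2\kappa}}\|g\|_{\mC^{-\kappa/2}}\;.
\end{equation}

\end{document}
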